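\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\Bt}{B^{\bm{\tau}}_{p,q}}
\newcommand{\DG}{\mathcal{D}(\rn\setminus\Gamma)}
\newcommand{\DR}{\mathcal{D}(\rn)}
\newcommand{\SR}{\mathcal{S}(\rn)}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact trace criteria for Besov spaces on $h$-sets\\ and the equivalence of dichotomy and porosity}
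\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $h$-set $\Gamma\subset\rn$ and all $0<p,q<\infty$, which Besov spaces of generalised smoothness $\Bt(\rn)$ have a trace in $L_p(\Gamma)$. If $\Gamma$ is porous, then in all the other spaces the test functions supported off $\Gamma$ are dense. This extends the dichotomy theorem of Caetano and Haroske to the full range of parameters and proves their conjecture. If $\Gamma$ is not porous, then for all $p$ and $q$ there is a space in which both the trace and the density fail. Thus the dichotomy characterises porosity.
\end{abstract}

\section{Introduction}

This paper deals with two ways in which a function space can behave near a fractal set $\Gamma\subset\rn$. Restriction to $\Gamma$ may extend to a bounded trace operator, or the set $\DG$ of test functions supported off $\Gamma$ may be dense. These properties exclude each other. Following Triebel \cite{Tr2}, one speaks of a \emph{dichotomy} if each space of a given scale has one of them. He established it for the classical Besov spaces and $d$-sets, $0<d<n$.

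We consider $h$-sets, that is, compact sets carrying a measure $\mu$ with $\mu(B(\gamma,r))\sim h(r)$. Bricchi \cite{Br1,Br2} showed that the natural spaces for this setting are the Besov spaces of generalised smoothness $\Bt(\rn)$, parametrised by
\begin{equation}\label{tau}
\tau_j=\sigma_j\,h_j^{1/p}\,2^{jn/p},\qquad h_j=h(2^{-j}),\qquad j\in\no,
\end{equation}
with an admissible sequence $\bm\sigma$. Throughout, $0<p,q<\infty$ and
\[
\frac1{q'}=\Big(1-\frac1q\Big)_+,\qquad \frac1v=\Big(\frac1p-\frac1q\Big)_+,\qquad \kappa=\frac1v-\frac1{q'} .
\]
Caetano \cite{Ca} found sufficient conditions for the existence of the trace. Caetano and Haroske \cite[Thm.~3.18]{CH1} proved the dichotomy under two restrictions: $\Gamma$ is porous, and $p\ge\min\{1,q\}$. The trace then exists exactly when $\bm\sigma^{-1}\in\ell_{q'}$. For $p<\min\{1,q\}$ they conjectured the dichotomy, with the criterion $\bm\sigma^{-1}\in\ell_v$, provided that $h_j\sigma_j^v\to0$ \cite[Conj.~3.21]{CH1}. They also observed that this criterion is false for general $h$ and $\bm\sigma$. In \cite{CH2} they obtained it, as far as the existence of the trace is concerned, under further assumptions on $\Gamma$. For recent work on limiting traces on Ahlfors--David regular subsets of metric spaces see \cite{Ch}.

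We settle the role of both restrictions. Our main result, Theorem~\ref{main}, says that for any $h$-set $\Gamma$ and any $0<p,q<\infty$,
\begin{center}
\emph{the dichotomy holds for all admissible $\bm\sigma$ if, and only if, $\Gamma$ is porous.}
\end{center}
In the range $p<\min\{1,q\}$ the exact condition for the trace turns out to be
\[
\bm\sigma^{-1}\in\ell_v+\bm h^{\kappa}\,\ell_{q'} ,
\]
and the conjecture is a special case. We also characterise the existence of the trace without porosity. If $\min\{p,q\}\le1$, the criterion is the same as for porous sets (Theorem~\ref{crit}). If $p,q>1$, it involves a Carleson condition on the wavelet coefficients of $\mu$ (Theorem~\ref{T1}). For density on non-porous sets we obtain only a sufficient condition (Proposition~\ref{dense}).

Section~\ref{s2} contains three geometric lemmas on $h$-sets and the facts about function spaces that we use. In Section~\ref{s3} we prove the trace criteria first and the dichotomy results afterwards.

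\section{Preliminaries}\label{s2}

\subsection{General notation}

We write $a\lesssim b$ if $a\le Cb$ with a constant independent of the running parameters, and $a\sim b$ if $a\lesssim b\lesssim a$. Balls $B(x,r)$ are closed, and $|U|$ is the Lebesgue measure of $U$. A set is \emph{$r$-separated} if any two of its points are at distance greater than $r$. Operations on sequences are termwise. We fix $\chi\in\DR$ with $0\le\chi\le1$, $\chi=1$ on $B(0,\frac32)$ and $\supp\chi\subset B(0,2)$.

\subsection{$h$-sets and porosity}

Let $h:(0,1]\to(0,1]$ be continuous and non-decreasing, with $h(r)\to0$ as $r\to0$. A non-empty compact set $\Gamma\subset\rn$ is an \emph{$h$-set} if it is the support of a finite Radon measure $\mu$ such that $\mu(B(\gamma,r))\sim h(r)$ for $\gamma\in\Gamma$, $0<r\le1$. From now on $\Gamma$ and $\mu$ are fixed, and $L_p(\Gamma)=L_p(\Gamma,\mu)$. Put
\[
\bm h=(h_j)_{j\in\no},\qquad D_j=2^{jn}h_j .
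\]
By \cite[Thm.~1.7.6]{Br1}, see also \cite[Prop.~2.2]{CH1},
\begin{equation}\label{D}
D_j\lesssim D_k\qquad\text{for } j\le k .
\end{equation}
In particular $h_{j+1}\sim h_j$. For fixed $c>0$ we therefore have $\mu(B(x,c2^{-j}))\lesssim h_j$ for all $x\in\rn$, with equivalence if $x\in\Gamma$. A $2^{-j}$-separated subset of $\Gamma$ has $\lesssim h_j^{-1}$ points. Taking a maximal one, we get
\begin{equation}\label{vol}
\big|\{x:\dist(x,\Gamma)\le2^{-j}\}\big|\lesssim D_j^{-1}.
\end{equation}

\begin{lemma}\label{cover}
Let $a_1<a_2<\dots$ belong to $\no$, and let $m_\nu\ge h_{a_\nu}$ with $\sum_\nu m_\nu=\infty$. Then there are finitely many non-empty sets $X_1,\dots,X_{\nu_0}\subset\Gamma$ such that $X_\nu$ is $2^{-a_\nu}$-separated, the balls $B(x,2^{-a_\nu})$, $x\in X_\nu$, $\nu\le\nu_0$, cover $\Gamma$, and the numbers $t_\nu=h_{a_\nu}\#X_\nu$ satisfy
\[
t_\nu\le m_\nu,\qquad \sum_{\nu}t_\nu\le C_0 .
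\]
Here $C_0$ depends only on $h$ and $\mu$.
\end{lemma}

\begin{proof}
In step $\nu$ we choose balls of radius $2^{-a_\nu}$ one after another, each centred at a point of $\Gamma$ outside all the balls chosen before. We pass to the next step after $\lfloor m_\nu/h_{a_\nu}\rfloor$ balls, and we stop as soon as $\Gamma$ is covered. The concentric balls of half the radius are pairwise disjoint, so $\sum t_\nu\lesssim\mu(\Gamma)$ at all times. Each completed step has $t_\nu\ge m_\nu/2$. Hence the process stops.
\end{proof}

For $L\in\nat$ let $P_L$ be the set of all $j\in\no$ such that every ball $B(\gamma,2^{-j})$, $\gamma\in\Gamma$, contains a ball of radius $2^{-j-L}$ disjoint from $\Gamma$. These sets increase with $L$. We call $\Gamma$ \emph{porous} if $P_L=\no$ for some $L$. This is the porosity condition of \cite[Def.~2.8]{CH1}.

\begin{lemma}\label{levels}
We have $D_{j+L}\le CD_j$ for $j\notin P_L$, with $C$ independent of $j$ and $L$. If $L$ is large enough, then $\sum_{j\notin P_L}h_j<\infty$.
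\end{lemma}

\begin{proof}
If $j\notin P_L$, there is $\gamma\in\Gamma$ such that every ball of radius $2^{-j-L}$ in $B(\gamma,2^{-j})$ meets $\Gamma$. Now $B(\gamma,2^{-j})$ contains $\gtrsim2^{Ln}$ disjoint balls of radius $2^{1-j-L}$, and each of them contains a ball of radius $2^{-j-L}$ centred on $\Gamma$. So $h_j\gtrsim2^{Ln}h_{j+L}$, which is the first assertion. For large $L$ it gives $h_j\ge2h_{j+L}$ when $j\notin P_L$, whence
\[
\sum_{j\notin P_L}h_j\le2\sum_{j\ge0}(h_j-h_{j+L})\le2Lh_0. \qedhere
\]
\end{proof}

We fix $L_0$ so large that the set $P=P_{L_0}$ satisfies
\begin{equation}\label{P}
\sum_{j\notin P}h_j<\infty,\qquad\text{and}\qquad P=\no\ \text{ if $\Gamma$ is porous.}
\end{equation}
A non-porous $h$-set has, at suitable levels, almost no holes near most of its points.

\begin{lemma}\label{flat}
Suppose that $\Gamma$ is not porous. For $0<\eta\le1\le R$ put
\[
Z_j(R,\eta)=\{\gamma\in\Gamma:\ \dist(x,\Gamma)>\eta2^{-j}\text{ for some }x\in B(\gamma,R2^{-j})\}.
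\]
Then $\liminf_{j\to\infty}\mu(Z_j(R,\eta))=0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $R$ and $\eta$. Let
\[
U_j=\{y:\eta2^{-j-1}\le\dist(y,\Gamma)\le2R2^{-j}\}.
\]
These sets have bounded overlap. If $\gamma\in Z_j$, then $U_j\cap B(\gamma,2R2^{-j})$ contains a ball of radius $\eta2^{-j-1}$. By Fubini's theorem,
\[
2^{-jn}\mu(Z_j)\lesssim\int_{U_j}\mu(B(y,2R2^{-j}))\dint y\lesssim h_j|U_j| .
\]
Given $L$ with $2^L\ge2R$, choose $i\notin P_{2L}$. For $i+L\le j\le i+2L$ we have $D_j\lesssim D_i$ by \eqref{D} and Lemma~\ref{levels}, and $U_j$ lies within distance $2^{-i}$ of $\Gamma$. So \eqref{vol} yields
\[
\sum_{j=i+L}^{i+2L}\mu(Z_j)\lesssim D_i\sum_{j=i+L}^{i+2L}|U_j|\lesssim1
\]
uniformly in $L$. Hence $\mu(Z_j)\lesssim1/L$ for some $j\ge L$.
\end{proof}

\subsection{Besov spaces of generalised smoothness}

A positive sequence $\bm\sigma$ is \emph{admissible} if $\sigma_{j+1}\sim\sigma_j$. We always define $\bm\tau$ by \eqref{tau}, and we abbreviate
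\[
\bm w=\bm\sigma^{-1}.
\]
Let $\varphi_0\in\SR$ equal $1$ on $B(0,1)$ and vanish outside $B(0,2)$, and let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$, $j\in\nat$. For a tempered distribution $f$ put
\[
f_j=\mathcal F^{-1}\varphi_j\mathcal Ff,\qquad y_j(f)=D_j^{1/p}\|f_j|L_p(\rn)\| .
\]
The space $\Bt=\Bt(\rn)$ is defined by the finiteness of
\[
\|f|\Bt\|=\big\|(\sigma_jy_j(f))_j|\ell_q\big\| .
\]
Both $\SR$ and $\DR$ are dense in it. We refer to \cite{FL} for the general theory.

Let $f\in\SR$. Then $\sum_j\sup|f_j|<\infty$ and $f=\sum_jf_j$ pointwise. With $N=\frac np+1$ we define the Peetre maximal function
\[
f_j^*(x)=\sup_{y\in\rn}\frac{|f_j(x+y)|+2^{-j}|\nabla f_j(x+y)|}{(1+2^j|y|)^N}.
\]
It satisfies $\|f_j^*|L_p(\rn)\|\lesssim\|f_j|L_p(\rn)\|$, see \cite[Sects.~1.3.1, 1.4.1]{Tr1}. Its values on a dyadic cube $Q$ of side $2^{-j}$ are comparable, so $\sum_Q\sup_Q(f_j^*)^p\lesssim h_j^{-1}y_j(f)^p$. Since $\mu(Q)\lesssim h_j$ and $h_j^{-1}\lesssim2^{jn}$, we obtain for $p\le r<\infty$
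\begin{equation}\label{peetre}
\|f_j^*|L_r(\Gamma)\|\lesssim h_j^{\frac1r-\frac1p}y_j(f),\qquad \sup_{\rn}f_j^*\lesssim2^{jn/p}y_j(f).
\end{equation}

Next fix $K\in\nat$, large in terms of $\bm\tau$, $p$ and $n$, and a constant $c\ge1$. A \emph{$j$-bump at $x$} is a function $a\in\DR$ supported in $B(x,c2^{-j})$ with $|\partial^\alpha a|\le c2^{j|\alpha|}$ for $|\alpha|\le K$. It is a \emph{$j$-atom} if its moments of order at most $K$ vanish. Let $\mathcal A_j$ be finite families of $j$-atoms, at most $c$ of which are located in any ball of radius $2^{-j}$. The atomic decomposition theorem (\cite[Thm.~4.4.3]{FL}, \cite[Prop.~2.20]{CH1}) gives, for finite sums,
\begin{equation}\label{atoms}
\Big\|\sum_j\theta_j\sum_{a\in\mathcal A_j}a\,\Big|\Bt\Big\|^q\lesssim\sum_j\sigma_j^q\,|\theta_j|^q\,(h_j\#\mathcal A_j)^{q/p}.
\end{equation}

\begin{remark}\label{moments}
If $j\in P$, then a $j$-bump $a$ at $\gamma\in\Gamma$ coincides near $\Gamma$ with a $j$-atom at $\gamma$, for a larger constant $c$ independent of $j$, $\gamma$ and $a$. This is the device of \cite{TW}. Take $B(z,\rho)\subset B(\gamma,2^{-j})\setminus\Gamma$ with $\rho=2^{-j-L_0}$, and fixed test functions $\omega_\alpha$ on the unit ball with $\int y^\beta\omega_\alpha(y)\dint y=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le K$. The atom is
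\[
a-\sum_{|\alpha|\le K}\omega_\alpha\Big(\frac{\cdot-z}{\rho}\Big)\int y^\alpha a(z+\rho y)\dint y .
\]
\end{remark}

\section{Traces on $\Gamma$}\label{s3}

\subsection{A sufficient condition}

We say that \emph{the trace exists} if
\begin{equation}\label{trace}
\|f|L_p(\Gamma)\|\lesssim\|f|\Bt\|,\qquad f\in\SR .
\end{equation}
In that case $\DG$ is not dense in $\Bt$, because a test function equal to $1$ on $\Gamma$ has positive distance from it.

\begin{definition}
Let $E\subset\no$. We say that \emph{condition} (T) \emph{holds on $E$} if
\begin{itemize}
\item[(i)] in the case $p\ge\min\{1,q\}$: $\ \bm w\in\ell_{q'}(E)$;
\item[(ii)] in the case $p<\min\{1,q\}$: there is a partition $E=E'\cup E''$ with
\[
\bm w\in\ell_v(E')\qquad\text{and}\qquad\bm w\bm h^{-\kappa}\in\ell_{q'}(E'').
\]
\end{itemize}
If $E=\no$ we simply say that (T) holds.
\end{definition}

In case (ii) we have $v<q'$ and $\kappa=\frac1p-\frac1{\min\{1,q\}}>0$, and (T) means that $\bm w\in\ell_v+\bm h^\kappa\ell_{q'}$. The following proposition combines the two extreme cases of the sufficient conditions in \cite{Ca}.

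\begin{proposition}\label{suff}
If {\rm(T)} holds, then the trace exists.
\end{proposition}

\begin{proof}
Let $f\in\SR$ and $\bm y=(y_j(f))_j$. We use \eqref{peetre} and H\"older's inequality. If $p\ge1$, then $\|f|L_p(\Gamma)\|\lesssim\|\bm y|\ell_1\|\le\|\bm w|\ell_{q'}\|\,\|f|\Bt\|$. If $p<1$, then
\[
\Big\|\sum_{j\in E'}f_j\Big|L_p(\Gamma)\Big\|\lesssim\|\bm y|\ell_p(E')\|\le\|\bm w|\ell_v(E')\|\,\|f|\Bt\| .
\]
With $E'=\no$ this settles the case $q\le p<1$, where $v=q'=\infty$. In the remaining case $r=\min\{1,q\}>p$. Then $L_r(\Gamma)\hookrightarrow L_p(\Gamma)$ and
\[
\Big\|\sum_{j\in E''}f_j\Big|L_r(\Gamma)\Big\|\lesssim\|\bm h^{-\kappa}\bm y|\ell_r(E'')\|\le\|\bm w\bm h^{-\kappa}|\ell_{q'}(E'')\|\,\|f|\Bt\| .\qedhere
\]
\end{proof}

\subsection{Criteria for density and for non-existence of traces}

Two constructions are used separately in \cite[Props.~3.14, 3.16]{CH1}: one treats different parts of $\Gamma$ at different levels, the other averages over many levels. We need both at once. Coverings by balls of different sizes also underlie Netrusov's estimates of Besov capacities \cite{Ne}, and our partition of unity is that of Harvey and Polking \cite{HP}.

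\begin{lemma}\label{cutoff}
Let $G_1,\dots,G_{\nu_0}\subset P$ be disjoint, finite and non-empty, with minima $a_1<\dots<a_{\nu_0}$. Let $X_\nu\subset\Gamma$ be $2^{-a_\nu}$-separated sets such that the balls $B(x,2^{-a_\nu})$, $x\in X_\nu$, $\nu\le\nu_0$, cover $\Gamma$, and put $t_\nu=h_{a_\nu}\#X_\nu$. Then for each $\varphi\in\DR$ there is $F\in\DR$ with $\varphi-F\in\DG$ and
\[
\|F|\Bt\|^q\le C_\varphi\sum_\nu t_\nu^{q/p}\,\|\bm w|\ell_{q'}(G_\nu)\|^{-q},
\]
where $C_\varphi$ does not depend on $\nu_0$, $G_\nu$ and $X_\nu$.
\end{lemma}

\begin{proof}
Put $\pi_0=1$ and
\[
\pi_\nu=\prod_{l\le\nu}\prod_{x\in X_l}\big(1-\chi(2^{a_l}(\cdot-x))\big),\qquad\zeta_\nu=\pi_{\nu-1}-\pi_\nu .
\]
Then $\sum_\nu\zeta_\nu=1$ near $\Gamma$, and $\zeta_\nu$ is supported in $\bigcup_{x\in X_\nu}B(x,2^{1-a_\nu})$. All factors of $\pi_\nu$ lie between $0$ and $1$, and near a given point only a bounded number of them are non-constant for each $l$. So Leibniz's rule gives
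\[
|\partial^\alpha\zeta_\nu|\lesssim\Big(\sum_{l\le\nu}2^{a_l}\Big)^{|\alpha|}\lesssim2^{a_\nu|\alpha|},\qquad|\alpha|\le K .
\]

Fix $\varrho\in\DR$ with $\sum_{m\in\mathbb Z^n}\varrho(\cdot-m)=1$. For $j\in G_\nu$ consider those of the functions $\varrho(2^j\cdot-m)\zeta_\nu\varphi$ whose support contains a point $\gamma_{jm}\in\Gamma$. Since $j\ge a_\nu$, they are $j$-bumps at these points. Their sum equals $\zeta_\nu\varphi$ near $\Gamma$. Let $\mathcal A_j$ be the family of the corresponding atoms from Remark~\ref{moments}. For fixed $j$ the balls $B(\gamma_{jm},2^{-j})$ have bounded overlap and lie in $\bigcup_{x\in X_\nu}B(x,3\cdot2^{-a_\nu})$. Hence $h_j\#\mathcal A_j\lesssim t_\nu$.

Choose $\theta_j\ge0$ with
\[
\sum_{j\in G_\nu}\theta_j=1,\qquad\sum_{j\in G_\nu}\sigma_j^q\theta_j^q=\|\bm w|\ell_{q'}(G_\nu)\|^{-q}.
\]
For $q>1$ take $\theta_j$ proportional to $w_j^{q'}$ on $G_\nu$; for $q\le1$ put all the mass at an index where $w_j$ is largest. Then $F=\sum_\nu\sum_{j\in G_\nu}\theta_j\sum_{a\in\mathcal A_j}a$ equals $\varphi$ near $\Gamma$, and \eqref{atoms} gives the estimate.
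\end{proof}

The sets $G_\nu$ are supplied by the failure of (T).

\begin{lemma}\label{groups}
Let $p<\min\{1,q\}$ and suppose that {\rm(T)} fails on $P$. Then for every $\lambda>0$ there are disjoint finite non-empty sets $G_1,G_2,\ldots\subset P$ such that
\[
m_\nu:=\lambda^{-1}\|\bm w|\ell_{q'}(G_\nu)\|^v\ge h_{\min G_\nu},\qquad\sum_\nu m_\nu=\infty .
\]
\end{lemma}

\begin{proof}
Let $E'=\{j\in P:w_j^v\ge\lambda h_j\}$ and $E''=P\setminus E'$. If $\bm w\notin\ell_v(E')$, take the one-point subsets of $E'$. Otherwise $\bm w\bm h^{-\kappa}\notin\ell_{q'}(E'')$. This is impossible for $q\le1$, where $\kappa=1/v$ and $q'=\infty$. So $q>1$, and with $s=q'/v\in(1,\infty)$ we have $\sum_{j\in E''}w_j^{q'}h_j^{1-s}=\infty$. Put
\[
J_k=\{j\in E'':2^{-k-1}<h_j\le2^{-k}\},\qquad b_k=\sum_{j\in J_k}w_j^{q'},\qquad\vartheta_k=(\lambda2^{-k})^s
\]
for $k\in\no$. The sets $J_k$ are finite, and $\sum_kb_k2^{k(s-1)}=\infty$.

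Each term of $b_k$ is smaller than $\vartheta_k$. So we can successively remove from $J_k$ sets $G$ with $\vartheta_k\le\sum_{j\in G}w_j^{q'}<2\vartheta_k$, until the remaining sum is less than $\vartheta_k$. This produces at least $b_k/(2\vartheta_k)-1$ sets, and each satisfies $\lambda^{-1}\|\bm w|\ell_{q'}(G)\|^v\ge2^{-k}\ge h_{\min G}$. Collecting them for all $k$, we get
\[
\sum_\nu m_\nu\ge\sum_k2^{-k}\Big(\frac{b_k}{2\vartheta_k}-1\Big)=\frac1{2\lambda^s}\sum_kb_k2^{k(s-1)}-2=\infty .\qedhere
\]
\end{proof}

\begin{proposition}\label{dense}
If {\rm(T)} fails on $P$, then $\DG$ is dense in $\Bt$.
\end{proposition}

\begin{proof}
It suffices to make the sum in Lemma~\ref{cutoff} arbitrarily small. If $p\ge\min\{1,q\}$, take a single finite set $G_1\subset P$ with $\|\bm w|\ell_{q'}(G_1)\|$ large, and a maximal $2^{-a_1}$-separated set $X_1$, so that $t_1\lesssim1$.

If $p<\min\{1,q\}$, take the sets of Lemma~\ref{groups}, ordered by their minima $a_\nu$, and then the sets $X_\nu$ of Lemma~\ref{cover}. As $t_\nu\le m_\nu$ and $\frac qp-\frac qv=1$, the sum in question is
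\begin{equation}\label{small}
\sum_{\nu\le\nu_0}t_\nu^{q/p}(\lambda m_\nu)^{-q/v}\le\lambda^{-q/v}\sum_{\nu\le\nu_0}t_\nu\le C_0\lambda^{-q/v}.
\end{equation}
Now let $\lambda\to\infty$.
\end{proof}

At the levels outside $P$ we cannot use Remark~\ref{moments}. Random signs take its place.

\begin{proposition}\label{nec}
If the trace exists, then
\begin{itemize}
\item[\rm(i)] {\rm(T)} holds on $P$;
\item[\rm(ii)] $\bm w\in\ell_r$ with $\frac1r=(\frac12-\frac1q)_+$, and in particular $\bm w$ is bounded;
\item[\rm(iii)] $\bm w\in\ell_v(\no\setminus P)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Proposition~\ref{dense}. Fix $a\in\DR$ which equals $1$ on $B(0,1)$ and has vanishing moments up to order $K$. For finitely many $j$ let $Y_j\subset\Gamma$ be $2^{-j}$-separated and $\theta_j\ge0$. We apply \eqref{trace} and \eqref{atoms} to $\sum_j\theta_j\sum_{x\in Y_j}\pm a(2^j(\cdot-x))$ and average the $p$-th power over all choices of signs. By Khintchine's inequality,
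\begin{equation}\label{khin}
\Big\|\Big(\sum_j\theta_j^2\sum_{x\in Y_j}\mathbf 1_{B(x,2^{-j})}\Big)^{1/2}\Big|L_p(\Gamma)\Big\|^q\lesssim\sum_j\sigma_j^q\theta_j^q(h_j\#Y_j)^{q/p}.
\end{equation}
With maximal sets $Y_j$ this gives $\|\bm\theta|\ell_2\|\lesssim\|\bm\sigma\bm\theta|\ell_q\|$. The converse of H\"older's inequality yields (ii).

For $q\le p$, (iii) is contained in (ii). Let $p<q$, assume that (iii) fails, and let $\lambda>0$. By \eqref{P} the series $\sum w_j^v$ still diverges over the set of those $j\notin P$ for which $w_j^v\ge\lambda h_j$. Enumerate this set as $a_1<a_2<\dots$ and apply Lemma~\ref{cover} with $m_\nu=w_{a_\nu}^v/\lambda$. Take $Y_{a_\nu}=X_\nu$ and $\theta_{a_\nu}=1$ for $\nu\le\nu_0$ in \eqref{khin}. The left-hand side is at least $\mu(\Gamma)^{q/p}$, and the right-hand side is the sum in \eqref{small}. For large $\lambda$ this is a contradiction.
\end{proof}

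\begin{theorem}\label{crit}
Let $\Gamma$ be an $h$-set, $\bm\sigma$ admissible and $0<p,q<\infty$. Assume that $\Gamma$ is porous or that $\min\{p,q\}\le1$. Then the trace exists if, and only if, {\rm(T)} holds.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{suff}. If the trace exists, then (T) holds on $P$ by Proposition~\ref{nec}(i), which settles the porous case. Let $\min\{p,q\}\le1$. If $p<\min\{1,q\}$, Proposition~\ref{nec}(iii) allows us to add $\no\setminus P$ to $E'$. Otherwise $q\le\min\{p,1\}$ or $p=1<q$. In both cases $v=q'$, and (T) again follows from Proposition~\ref{nec}(iii).
\end{proof}

\begin{example}
For $p<\min\{1,q\}$ the sufficient condition of \cite{Ca}, see \cite[Def.~3.1]{CH1}, is that $\bm w\bm h^{1/r-1/p}\in\ell_{v_r}$ for some $r\in[p,\min\{1,q\}]$, where $\frac1{v_r}=\frac1r-\frac1q$. It is strictly stronger than (T). Let $h_j=(1+j)^{-1}$, which occurs by \cite[Ex.~2.7]{CH1}, and define an admissible sequence by
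\[
w_j^v=\frac1{(1+j)\log(2+j)}+\sum_{k\ge1}k^{-2}\,2^{-|j-2^k|}.
\]
Then (T) holds, with $E'$ the set where the second summand is the larger one. But the first summand excludes $r=p$, and the values at $j=2^k$ exclude every $r>p$.
\end{example}

\subsection{Traces on arbitrary $h$-sets for $p,q>1$}

In this subsection $1<p,q<\infty$ and $\frac1u=\big(\frac1{\min\{p,2\}}-\frac1q\big)_+$. Let $\{\psi_I\}$ be a sufficiently smooth real Daubechies wavelet system on $\rn$. Its members of level $j\in\no$ have the form $\psi(2^j\cdot-m)$, where $m\in\mathbb Z^n$ and $\psi$ is one of the basic wavelets or, for $j=0$, possibly the scaling function. By \cite{Al}, see also \cite[Sect.~2.1]{CH2}, it is an unconditional basis of $\Bt$, and
\begin{equation}\label{wave}
\Big\|\sum_I\lambda_I\psi_I\Big|\Bt\Big\|\sim\|\bm\sigma\bm x|\ell_q\|,\qquad x_j=\Big(h_j\sum_{I\text{ of level }j}|\lambda_I|^p\Big)^{1/p}.
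\end{equation}
Let $\Lambda_j$ be the finite set of indices $I$ of level $j$ for which $\supp\psi_I$ meets $\Gamma$. For $I\in\Lambda_j$, $\gamma\in\Gamma$ and $0\le i\le j$ put
\[
\beta_I=\frac1{h_j}\Big|\int\psi_I\dint\mu\Big|,\qquad
\beta_j(\gamma,i)=\Big(\frac{h_j}{h_i}\sum_{\substack{I\in\Lambda_j\\ \supp\psi_I\cap B(\gamma,2^{-i})\ne\emptyset}}\beta_I^{p'}\Big)^{1/p'} .
\]
For a non-negative sequence $\bm b$ we define the Carleson-type quantity
\[
[\bm b]_t=\sup_{\gamma\in\Gamma,\ i\in\no}\Big(\sum_{j\ge i}b_j^t\,\beta_j(\gamma,i)^t\Big)^{1/t}.
\]

\begin{theorem}\label{T1}
Let $\Gamma$ be any $h$-set, $\bm\sigma$ admissible and $1<p,q<\infty$. The trace exists if, and only if, $\bm w\in\ell_u$ and
\begin{itemize}
\item[\rm(i)] in the case $q\le p$: $\ [\bm w]_{q'}<\infty$;
\item[\rm(ii)] in the case $q>p$: $\ [\bm w\bm c^{-1}]_{p'}<\infty$ for some positive sequence $\bm c\in\ell_v$.
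\end{itemize}
\end{theorem}

As in the $T(1)$ theorem \cite{DJ}, we split the operator into a part with cancellation and a paraproduct. The use of random dyadic grids follows \cite{NTV}.

\begin{proof}
The condition $\bm w\in\ell_u$ is necessary by Proposition~\ref{nec}: use (ii) if $p\ge2$, and (i) and (iii) if $p<2$, where $u=v\ge q'$. We assume it from now on.

The wavelet expansion of a Schwartz function, and the mollifications of a finite wavelet sum, converge both in $\Bt$ and uniformly. Hence \eqref{trace} is equivalent to the same inequality for finite sums $\sum\lambda_I\psi_I$, and by \eqref{wave} only the indices $I\in\bigcup_j\Lambda_j$ matter. For $I\in\Lambda_j$ pick $\gamma_I\in\Gamma\cap\supp\psi_I$, put $\chi_I=\chi(2^j(\cdot-\gamma_I))$, and write
\[
\psi_I=e_I+d_I\chi_I,\qquad d_I=\int\psi_I\dint\mu\Big/\int\chi_I\dint\mu .
\]
Then $|d_I|\sim\beta_I\lesssim1$, $\int e_I\dint\mu=0$ and $|e_I|+2^{-j}|\nabla e_I|\lesssim1$. The function $e_I$ is supported in a ball $B(\gamma_I,c2^{-j})$, and for fixed $j$ these balls have bounded overlap.

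\smallskip
\emph{Step 1: the part with cancellation.} Let $F_j=\sum_{I\in\Lambda_j}\lambda_Ie_I$ and $F=\sum_jF_j$. For $z\in[0,1)^n$ and $i\in\no$ let $\mathbb E_i$ be the conditional expectation with respect to $\mu$ and the cubes $z+2^{-i}(m+[0,1)^n)$, $m\in\mathbb Z^n$. Put $\Delta_0=\mathbb E_0$ and $\Delta_i=\mathbb E_i-\mathbb E_{i-1}$. Let $\|\cdot\|$ be the $L_p$-norm for the product of $\mathrm dz$ and $\mu$.

For $i\ge j$ the gradient bound gives $\|F_j-\mathbb E_iF_j\|\lesssim2^{j-i}x_j$. For $i\le j$ and $I\in\Lambda_j$ we have $\mathbb E_ie_I=0$ whenever $B(\gamma_I,c2^{-j})$ lies in a single cube. This fails only for a set of $z$ of measure $\lesssim2^{i-j}$. As $\mathbb E_i$ is a contraction on $L_p(\Gamma)$, it follows that $\|\mathbb E_iF_j\|^p\lesssim2^{i-j}x_j^p$. Altogether,
\[
\|\Delta_iF_j\|\lesssim2^{-|i-j|/p}x_j,\qquad i,j\in\no .
\]
Let $r=\min\{p,2\}$. Burkholder's square function inequality \cite{Bu}, followed by the inequalities of Young and H\"older, gives
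\[
\|F|L_p(\Gamma)\|\lesssim\Big\|\Big(\sum_i|\Delta_iF|^2\Big)^{\frac12}\Big\|\le\Big(\sum_i\|\Delta_iF\|^r\Big)^{\frac1r}\lesssim\|\bm x|\ell_r\|\le\|\bm w|\ell_u\|\,\|\bm\sigma\bm x|\ell_q\| .
\]
So the trace exists if, and only if, $\|\sum_I\lambda_Id_I\chi_I|L_p(\Gamma)\|\lesssim\|\bm\sigma\bm x|\ell_q\|$. For $0\le g\in L_{p'}(\Gamma)$ put
\[
g_I=\frac1{h_j}\int g\chi_I\dint\mu\quad(I\in\Lambda_j),\qquad S_jg=\Big(h_j\sum_{I\in\Lambda_j}\beta_I^{p'}g_I^{p'}\Big)^{1/p'} .
\]
By duality, the existence of the trace is equivalent to
\begin{equation}\label{dual}
\|(w_jS_jg)_j|\ell_{q'}\|\lesssim\|g|L_{p'}(\Gamma)\|,\qquad g\ge0 .
\end{equation}

\smallskip
\emph{Step 2: a Carleson embedding.} We claim that for $p'\le t<\infty$ and $\bm b\ge0$,
\begin{equation}\label{carl}
\|(b_jS_jg)_j|\ell_t\|\lesssim\|g|L_{p'}(\Gamma)\|\ \text{ for all }g\ge0\quad\Longleftrightarrow\quad[\bm b]_t<\infty .
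\end{equation}
If $g$ is the indicator function of $B(\gamma,C2^{-i})$ with a large fixed $C$, then $S_jg\gtrsim h_i^{1/p'}\beta_j(\gamma,i)$ for $j\ge i$. This proves the implication from left to right.

Conversely, let $s>0$. Run through the indices $I$ with $g_I>s$ in order of increasing level $j$, and select the ball $B(\gamma_I,2^{-j})$ if its centre lies in no ball selected before. Denote the selected balls by $B(\xi_k,2^{-i_k})$. Every $I\in\Lambda_j$ with $g_I>s$ has $\gamma_I$ in one of them with $i_k\le j$, so
\[
\omega_j(s):=b_j^{p'}h_j\sum_{I\in\Lambda_j,\ g_I>s}\beta_I^{p'}\le\sum_{k:\,i_k\le j}h_{i_k}\,b_j^{p'}\beta_j(\xi_k,i_k)^{p'} .
\]
The balls $B(\xi_k,2^{-i_k-1})$ are disjoint. On their intersections with $\Gamma$ the centred Hardy--Littlewood maximal function $\mathcal Mg$, taken with respect to $\mu$, exceeds $c's$ for a fixed $c'>0$. The triangle inequality in $\ell_{t/p'}$ therefore gives
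\[
\|(\omega_j(s))_j|\ell_{t/p'}\|\le[\bm b]_t^{p'}\sum_kh_{i_k}\lesssim[\bm b]_t^{p'}\mu\{\mathcal Mg>c's\}.
\]
Since $(b_jS_jg)^{p'}=\int_0^\infty p's^{p'-1}\omega_j(s)\dint s$, Minkowski's inequality and the maximal theorem complete the proof of \eqref{carl}. If $q\le p$, the choice $t=q'$ now proves the theorem.

\smallskip
\emph{Step 3: the case $q>p$.} Here $\frac1{q'}=\frac1{p'}+\frac1v$. So (ii) implies \eqref{dual}, by H\"older's inequality and \eqref{carl} with $t=p'$. For the converse we use Maurey's factorisation theorem \cite[Thm.~2]{Ma} in the following form. If a set $\mathcal K\subset\ell_{q'}$ satisfies
\[
\Big\|\Big(\sum_l|\alpha_l\bm k^{(l)}|^{p'}\Big)^{1/p'}\Big|\ell_{q'}\Big\|\le C\Big(\sum_l|\alpha_l|^{p'}\Big)^{1/p'}
\]
for all finite families $\bm k^{(l)}\in\mathcal K$ and scalars $\alpha_l$, then there is $0\le\bm c\in\ell_v$ with $\|\bm k/\bm c|\ell_{p'}\|\le C$ for all $\bm k\in\mathcal K$, where $0/0=0$. By enlarging $\bm c$ we may take it positive.

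Assume \eqref{dual}, and let $\mathcal K$ consist of the sequences $(w_jS_jg)_j$ with $g\ge0$ in the unit ball of $L_{p'}(\Gamma)$. Given such functions $g^{(l)}$, put $g=(\sum_l|\alpha_lg^{(l)}|^{p'})^{1/p'}$. Minkowski's inequality gives $\sum_l|\alpha_lg^{(l)}_I|^{p'}\le g_I^{p'}$, and hence $\sum_l|\alpha_lS_jg^{(l)}|^{p'}\le(S_jg)^{p'}$. So the hypothesis of Maurey's theorem follows from \eqref{dual}. Its conclusion, together with \eqref{carl} for $t=p'$, is (ii).
\end{proof}

\begin{example}
Let $\Gamma=[0,1]^n$ with Lebesgue measure. For $j\ge1$ we have $\beta_I=0$ unless $\supp\psi_I$ meets $\partial\Gamma$. Thus $\beta_j(\gamma,i)\lesssim2^{(i-j)/p'}$, and the trace exists exactly when $\bm w\in\ell_u$ (take $\bm c=\bm w$ in case (ii)). This agrees with the condition of Caetano and Leopold \cite{CL} for a Besov space to consist of regular distributions. Since $u>q'$, the assumption in Theorem~\ref{crit} cannot be dropped.
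\end{example}

\subsection{Dichotomy results}

It remains to construct, for a non-porous set, a space with neither a trace nor the density property. For $p<1$ duality is not available, so we argue directly. The point is that an oscillating function of suitable frequency cannot raise the minimum over $\Gamma$ of a Lipschitz function by much. Recall that $N=\frac np+1$, and put $M=N+3$. The next lemma does not involve $\bm\sigma$ or $q$.

\begin{lemma}\label{key}
Let $\Gamma$ be non-porous, $A\ge1$ and $0<\ve<1$. There are arbitrarily large $j$ with the following property. If $U:\rn\to\mathbb R$ has Lipschitz constant at most $A$, and if $f\in\SR$ and a finite set $J\subset\no$ satisfy $y_l(f)\le A2^{-M|l-j|}$ for $l\in J$, then
\[
\min_\Gamma\,(U+g)\le\min_\Gamma U+\ve,\qquad\text{where }g=\re\sum_{l\in J}f_l .
\]
\end{lemma}

\begin{proof}
The parameters $\delta,T,m,R,\eta,j$ will be chosen in this order, independently of $U$, $f$ and $J$. Take $\delta>0$ with $\mu(B(x,\frac\ve{4A}))\ge2\delta$ for all $x\in\Gamma$. Whatever $j$ is, \eqref{peetre} shows that
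\[
H=\max_{l\in J}2^{(M-1)|l-j|}f_l^*
\]
satisfies $\int H^p\dint\mu\lesssim A^p$. So $\mu\{H>T\}\le\delta$ for some $T=T(A,\delta)$.

Consider any $\gamma\in\Gamma$ with $H(\gamma)\le T$, and put $\tilde g(y)=g(\gamma+2^{-j}y)$. For $l\in J$,
\begin{equation}\label{loc}
\big(|f_l|+2^{-l}|\nabla f_l|\big)(\gamma+2^{-j}y)\le T\,2^{-(N+2)|l-j|}(1+2^{l-j}|y|)^N .
\end{equation}
Summing over $l$, we find
\begin{equation}\label{growth}
|\tilde g(y)|+|\nabla\tilde g(y)|\le CT(1+|y|)^N,\qquad y\in\rn .
\end{equation}
Fix $0\le\Phi\in\SR$ with integral $1$ and Fourier transform supported in $\{|\xi|<1\}$, and let $\Phi_m=2^{-mn}\Phi(2^{-m}\cdot)$. Suppose $j\ge m$. For $l>j-m$ the Fourier transform of $f_l(\gamma+2^{-j}\cdot)$ vanishes on $\{|\xi|<2^{-m}\}$, so this function is orthogonal to $\Phi_m$. Using \eqref{loc} for $l\le j-m$, we obtain
\[
\Big|\int\tilde g\,\Phi_m\dint y\Big|\le CT2^{-m}.
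\]
Choose $m$ with $CT2^{-m}\le\ve/16$. Then choose $R\ge1$ with
\[
\int_{|y|>R}\Phi_m\dint y\le\frac12,\qquad CT\int_{|y|>R}(1+|y|)^N\Phi_m\dint y\le\frac\ve{16}.
\]
It follows that $\int_{|y|\le R}\tilde g\,\Phi_m\dint y\le\ve/8$, and therefore
\begin{equation}\label{low}
\tilde g(y_0)\le\ve/4\qquad\text{for some }y_0\text{ with }|y_0|\le R .
\end{equation}
Finally choose $\eta\in(0,1]$ with $\eta\,CT(R+2)^N\le\ve/4$. By Lemma~\ref{flat} there are arbitrarily large $j\ge m$ with $\mu(Z_j(R,\eta))<\delta$ and $(R+1)2^{-j}\le\frac\ve{4A}$. We show that these $j$ have the required property.

Let $U$ attain its minimum over $\Gamma$ at $x_0$. Comparing measures, we find $\gamma\in\Gamma\cap B(x_0,\frac\ve{4A})$ with $H(\gamma)\le T$ and $\gamma\notin Z_j(R,\eta)$. Take $y_0$ as in \eqref{low}. Since $\gamma\notin Z_j(R,\eta)$, there is a point $\gamma'=\gamma+2^{-j}y'\in\Gamma$ with $|y'-y_0|\le\eta$. By \eqref{growth}, $g(\gamma')\le\ve/2$. Moreover $|\gamma'-x_0|\le\frac\ve{2A}$, so $U(\gamma')\le U(x_0)+\ve/2$.
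\end{proof}

\begin{proposition}\label{gap}
Let $\Gamma$ be a non-porous $h$-set and $0<p<\infty$. There is an admissible sequence $\bm\sigma$ such that, for every $0<q<\infty$, the trace does not exist and $\DG$ is not dense in $\Bt$.
\end{proposition}

\begin{proof}
By \eqref{peetre} and $M>N$ there is a constant $C_1$ such that, for all $f\in\SR$, $J\subset\no$, $j\in\no$ and $A>0$,
\begin{equation}\label{C1}
y_l(f)\le A2^{-M|l-j|}\ \ (l\in J)\quad\Longrightarrow\quad\sum_{l\in J}\sup_{\rn}\big(|f_l|+|\nabla f_l|\big)\le C_1A\,2^{Nj}.
\end{equation}
Let $j_0=0$. For $k\in\nat$ choose $j_k>j_{k-1}$ by Lemma~\ref{key}, applied with
\[
A_k=k+1+C_1\sum_{i<k}(i+1)2^{Nj_i},\qquad\ve_k=2^{-k}.
\]
Define
\[
\sigma_l=\min_{k\in\no}\frac{2^{M|l-j_k|}}{k+1},\qquad l\in\no .
\]
The minimum exists because $j_k\ge k$. The sequence is admissible, since $2^{-M}\le\sigma_{l+1}/\sigma_l\le2^M$. As $w_{j_k}\ge k+1$, the trace does not exist, by Proposition~\ref{nec}(ii).

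Let $J_k$ be the set of those $l$ for which $k$ is the first index attaining the minimum. These sets partition $\no$, and they are finite since $J_k\subset[0,j_{k+1})$. Let $f\in\SR$ with $\|f|\Bt\|\le1$, and put $g_k=\re\sum_{l\in J_k}f_l$. For $l\in J_k$ we have
\[
y_l(f)\le w_l=(k+1)2^{-M|l-j_k|}.
\]
By \eqref{C1}, $|g_0|\le C_1$, and $g_0+\dots+g_{k-1}$ has Lipschitz constant at most $A_k$. So Lemma~\ref{key} gives
\[
\min_\Gamma\,(g_0+\dots+g_k)\le\min_\Gamma\,(g_0+\dots+g_{k-1})+2^{-k},\qquad k\in\nat .
\]
The series $\sum g_k$ converges uniformly to $\re f$. By homogeneity we conclude that
\[
\min_\Gamma\re f\le(C_1+1)\,\|f|\Bt\|\qquad\text{for all }f\in\SR .
\]
If $\varphi\in\DR$ equals $1$ on $\Gamma$, then $\|\varphi-\psi|\Bt\|\ge(C_1+1)^{-1}$ for every $\psi\in\DG$.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be an $h$-set and $0<p,q<\infty$. The following assertions are equivalent.
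\begin{itemize}
\item[\rm(a)] $\Gamma$ is porous.
\item[\rm(b)] For every admissible $\bm\sigma$, \textbf{either} $\Bt(\rn)$ has a trace in $L_p(\Gamma)$, \textbf{or} $\DG$ is dense in $\Bt(\rn)$.
\end{itemize}
If they hold, the first alternative occurs exactly when {\rm(T)} is satisfied, that is, when
\[
\bm\sigma^{-1}\in\begin{cases}\ell_{q'}&\text{if }p\ge\min\{1,q\},\\ \ell_v+\bm h^\kappa\,\ell_{q'}&\text{if }p<\min\{1,q\}.\end{cases}
\]
\end{theorem}

\begin{proof}
If $\Gamma$ is porous, then $P=\no$, and Propositions~\ref{suff} and~\ref{dense} give (b) and the criterion. If $\Gamma$ is not porous, then (b) fails by Proposition~\ref{gap}.
\end{proof}

Part (i) of our last result is \cite[Conj.~3.21]{CH1}.

\begin{corollary}\label{conj}
Let $\Gamma$ be a porous $h$-set and $p<\min\{1,q\}$. Consider the statement
\begin{equation}\label{lv}
\text{the trace exists if }\bm\sigma^{-1}\in\ell_v,\text{ and $\DG$ is dense in $\Bt$ otherwise.}
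\end{equation}
\begin{itemize}
\item[\rm(i)] It is true for every admissible $\bm\sigma$ with $h_j\sigma_j^v\to0$.
\item[\rm(ii)] It is true for all admissible $\bm\sigma$ if, and only if, $\sum_jh_j<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} we have to decide whether (T) implies $\bm w\in\ell_v$.

(i) Here $w_j^v/h_j\to\infty$. If $q\le1$, this quotient is bounded on $E''$, so $E''$ is finite. If $q>1$, then for large $j$
\[
(w_jh_j^{-\kappa})^{q'}=w_j^v\,(w_j^v/h_j)^{q'/v-1}\ge w_j^v .
\]
In both cases $\bm w\in\ell_v(E'')$.

(ii) If $\sum h_j<\infty$, then $\bm h^\kappa\ell_{q'}\subset\ell_v$ by H\"older's inequality. Otherwise let $H_j=h_0+\dots+h_j$ and $w_j=(h_j/H_j)^{1/v}$, which is an admissible sequence. By the Abel--Dini theorem, $\sum h_jH_j^{-s}$ converges exactly for $s>1$. Hence $\bm w\notin\ell_v$, whereas $\bm w\bm h^{-\kappa}=(h_j^{1/q'}H_j^{-1/v})_j\in\ell_{q'}$.
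\end{proof}

\begin{remark}
In the notation of \cite[Sect.~3.3]{CH1}, it was left open there whether
\[
\mathbb D(B_p(\rn),L_p(\Gamma))=\big((h_j^{1/p}2^{jn/p})_j,\ p\big)
\]
for porous $h$-sets and $0<p<1$. This identity means that \eqref{lv} holds for all $q$ and all admissible $\bm\sigma$. By Theorem~\ref{main} and Corollary~\ref{conj}(ii) it is true if, and only if, $h$ satisfies the Dini condition $\int_0^1h(r)\,\frac{\mathrm dr}r<\infty$.
\end{remark}

\end{document}
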